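# Minimax rates for estimating optimal joinings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate an optimal joining of two stationary finite-alphabet processes, and its cost, from $n$ observations of each. Under $\phi$-mixing, the minimax rate is $1/\log n$ up to a power of $\log\log n$, however slowly the mixing coefficients decay. It is enough that one coefficient be less than $1/2$, and this threshold is sharp. For summable coefficients the rate is exactly $1/\log n$. Under $\beta$-mixing the speed of decay does matter: for $\beta(g)\le g^{-a}$ with $a\neq1$, the minimax rate is exactly $(\log n)^{-\min(a,1)}$. One estimator attains all these bounds without knowing the mixing coefficients.

## 1. Introduction

### 1.1 Setting

Let $\mu,\nu$ be the laws of stationary processes $X,Y$, indexed by $\mathbb Z$, on finite alphabets. Let $c$ be a cost on pairs of letters, with values in $[0,1]$. A *joining* is a stationary coupling, and $\mathcal J(\mu,\nu)$ denotes the set of joinings. Write $\lambda(c)=E_\lambda c(X_0,Y_0)$. The *optimal joining cost* is
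$$S(\mu,\nu)=\min_{\lambda\in\mathcal J(\mu,\nu)}\lambda(c).$$
For the 0–1 cost this is Ornstein's distance $\bar d(\mu,\nu)$.

We observe $X_1^n$ and $Y_1^n$. The error of a stationary estimate $\hat\lambda$ of an optimal joining is
$$\operatorname{err}(\hat\lambda)=\inf_{\lambda\in\mathcal J(\mu,\nu)}\big\{\bar d(\hat\lambda,\lambda)+\lambda(c)-S(\mu,\nu)\big\}.$$
We have $|\hat\lambda(c)-S(\mu,\nu)|\le\operatorname{err}(\hat\lambda)$. If $\operatorname{err}(\hat\lambda_n)\to0$, then every weak limit point of $\hat\lambda_n$ is an optimal joining. We prove upper bounds for err and lower bounds for estimating $S$, so each bound applies to both problems.

Let $T_g$ be the total variation distance between the conditional law of $(X_i)_{i\ge g}$ given $(X_i)_{i\le0}$ and its unconditional law. The mixing coefficients are $\beta(g)=E\,T_g$ and $\phi(g)=\operatorname{ess\,sup}T_g$. For a nonincreasing $b:\mathbb N\to[0,1]$, put
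$$\Phi(g,\theta)=\{\mu:\phi(g)\le\theta\},\qquad \mathcal B(b)=\{\mu:\beta\le b\},\qquad \bar b(k)=\frac1k\sum_{g=1}^k b(g).$$
Throughout, $k_n=\lceil\log_2n\rceil$, and $n\geq16$.

### 1.2 Previous results

Ornstein and Weiss [OW] gave a universal estimator that is $\bar d$-consistent for B-processes (stationary codings of i.i.d. processes), without a rate. Universal consistency does not extend to all ergodic processes [OW, OS].

O'Connor, McGoff and Nobel [OMN] studied the *block estimator*, which optimally couples the two empirical $k$-block laws. They proved that it is consistent for some sequence $k(n)$ depending on $\mu$ and $\nu$. Assuming $\sum_{g\le n}(n-g)\phi(g)^{1/2}=O(n^p)$ for some $p<2$, they bounded its expected error for the cost by a quantity of order
$$\min_{g\ge1}\{\phi(g+1)+g/\log n\}.$$

To my knowledge this is the best previous bound under mixing assumptions, and neither a minimax lower bound nor a rate for the joining itself was known. Csiszár and Talata [CT, Ta] obtain $\bar d$-rates, sometimes polynomial, under different structural assumptions: non-nullness and a summable continuity rate.

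### 1.3 New results

**Theorem 1.** There is an estimator $\hat\lambda_n$, depending only on the samples, the alphabets and $c$, with the following properties.

(a) If $\mu,\nu\in\Phi(g,\theta)$ with $0<\theta<1/2$, then
$$E\operatorname{err}(\hat\lambda_n)\le C\,\frac{(\log\log n)^8}{\log n},$$
where $C$ depends only on $g$, $\theta$ and the alphabet sizes. Almost surely, $\operatorname{err}(\hat\lambda_n)$ satisfies the same bound for all large $n$. In particular, this applies to every pair of $\phi$-mixing processes.

(b) If $\mu,\nu\in\mathcal B(b)$, then $E\operatorname{err}(\hat\lambda_n)\le C(\bar b(k_n)+n^{-1/5})$, where $C$ depends only on the alphabet sizes.

(c) If $\mu,\nu$ are B-processes, then $\operatorname{err}(\hat\lambda_n)\to0$ almost surely.

Part (c) shows that the estimator keeps the universality of [OW].

Call $c$ *additive* if $c(x,y)=f(x)+h(y)$. In that case every joining is optimal. For a class $\mathcal C$, let
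$$R_n(\mathcal C)=\inf_{\hat S}\sup_{\mu,\nu\in\mathcal C}E|\hat S-S(\mu,\nu)|,$$
where the two samples are independent.

**Theorem 2.** Suppose that $c$ is not additive.

(a) For $0<\theta\le1$, let $\mathcal D(\theta)=\{\mu:\phi(1)\le\theta,\ \phi(3)=0\}$. Then $R_n(\mathcal D(\theta))\ge \theta/(C\log n)$.

(b) If $b(2)>0$, then
$$R_n(\mathcal B(b))\ge\frac1C\max_{1\le g\le k_n}\frac{g\,b(g)}{k_n\log(ek_n/g)}.$$

(c) $R_n(\Phi(g,1/2))\ge1/C$ for every $g$.

Here $C$ depends only on $c$ and, in (b), on $b(2)$. The proofs use only ergodic processes.

The maximum in (b) is at least $b(k_n)$ and at least $\bar b(k_n)/\log^2(ek_n)$. Thus $\bar b(k_n)$ is the minimax rate over $\mathcal B(b)$ up to a factor $(\log\log n)^2$. It is the exact rate if $b$ is summable, by (a), or if $\bar b=O(b)$.

| Hypothesis | Bound in [OMN] | Upper bound here | Lower bound here |
|---|---|---|---|
| $\phi(g)\le\theta<1/2$ for one $g$ | none | $(\log\log n)^8/\log n$ | $1/\log n$ |
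| $\phi(g)\le g^{-a}$, $0<a<1$ | $(\log n)^{-a/(1+a)}$ | $(\log\log n)^8/\log n$ | $1/\log n$ |
| $\phi(g)\le g^{-a}$, $a>1$ | $(\log n)^{-a/(1+a)}$ | $1/\log n$ | $1/\log n$ |
| $\phi$ geometric | $\log\log n/\log n$ | $1/\log n$ | $1/\log n$ |
| $\beta(g)\le g^{-a}$, $0<a\ne1$ | none | $(\log n)^{-\min(a,1)}$ | $(\log n)^{-\min(a,1)}$ |

We also improve the analysis of the block estimator. Let $q\ge2$ bound both alphabet sizes.

**Theorem 3.** For $n\ge q^2$, the block estimator with $k=\lfloor\frac12\log_qn\rfloor$ satisfies the bound of Theorem 1(b). For any two $\phi$-mixing processes and any $\delta>0$, it satisfies $E\operatorname{err}=O((\log n)^{-1/2+\delta})$.

Blocks of length $O(\log n)$ do not carry enough information for Theorem 1(a); see Section 7. We use blocks of length $(\log n)^C$, whose laws cannot in general be estimated in total variation. The main step is to build a net for these laws, in transport distance, with only $\exp(n^{1/4+o(1)})$ elements.

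## 2. Block approximations

For the upper bounds we may assume that both alphabets equal a set $A$ with $|A|=q$.

Let $d_k$ be the normalized Hamming distance on $A^k$, and let $\mathrm{Lip}_k$ be its 1-Lipschitz functions. The associated transport distance is
$$\bar d_k(\pi,\pi')=\max_{f\in\mathrm{Lip}_k}(\pi f-\pi'f).$$
It is at most the total variation distance.

Write $\mu_k$ for the law of $X_1^k$. For a law $\pi$ on $k$-blocks, let $[\pi]$ be the stationary process obtained by concatenating independent $\pi$-blocks and shifting by a uniform element of $\{0,\dots,k-1\}$. Define
$$W_k=\bar d_k\big(\operatorname{Law}(X_1^k\mid X_{\le0}),\mu_k\big),\qquad w(k)=w_\mu(k)=EW_k .$$

We use three standard facts [Sh]:

- $\bar d(\mu,\mu')=\lim_k\bar d_k(\mu_k,\mu'_k)$.
- Joinings with a common marginal can be glued to a stationary joint law.
- B-processes are mixing and satisfy $w(k)\to0$ (the very weak Bernoulli property).

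**Lemma 1.** Let $N=mk$, and let $\overline W=m^{-1}\sum_{j=0}^{m-1}W_k\circ\sigma^{jk}$, where $\sigma$ is the shift. For each $f\in\mathrm{Lip}_N$ there is a random variable $M_f$ with $E[M_f\mid X_{\le0}]=0$ such that
$$|f(X_1^N)-\mu_k^{\otimes m}f-M_f|\le\overline W,\qquad P(|M_f|>t)\le2e^{-2mt^2}.$$
Moreover,
$$\bar d_N(\mu_N,\mu_k^{\otimes m})\le w(k),\qquad w(N)\le2w(k),\qquad\bar d(\mu,[\mu_k])\le w(k).\tag{1}$$

*Proof.* Split $X_1^N$ into $k$-blocks $B_1,\dots,B_m$. Let $f_j$ be $f$ with its last $m-j$ blocks integrated against independent copies of $\mu_k$. Put $h_j=f_j(B_1,\dots,B_{j-1},\cdot)$. Then
$$f(X_1^N)-\mu_k^{\otimes m}f=\sum_{j=1}^m\big(h_j(B_j)-\mu_kh_j\big),\tag{2}$$
and $mh_j\in\mathrm{Lip}_k$.

Given $X_{\le(j-1)k}$, the $j$th term lies in an interval of length $1/m$. Its conditional mean has absolute value at most $W_k\circ\sigma^{(j-1)k}/m$. Let $M_f$ be the sum of the conditionally centered terms. The tail bound is the Azuma–Hoeffding inequality.

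Taking expectations gives the first inequality in (1). Conditioning on $X_{\le0}$ shows that the conditional law of $X_1^N$ is within $E[\overline W\mid X_{\le0}]$ of $\mu_k^{\otimes m}$. With the triangle inequality, this gives the second.

For the third, shift an optimal coupling of $\mu_N$ and $\mu_k^{\otimes m}$ by a uniform element of $\{0,\dots,k-1\}$, and keep $(m-1)k$ letters. This couples the corresponding marginals of $\mu$ and $[\mu_k]$ at cost at most $\frac m{m-1}w(k)$. Let $m\to\infty$. ∎

**Lemma 2.** Let $\gamma$ be an optimal coupling of laws $\pi,\pi'$ on $A^k$ for the cost $k^{-1}\sum_i c(x_i,y_i)$. Then $\operatorname{err}([\gamma])\le3\delta$, where
$$\delta=\bar d_k(\pi,\mu_k)+w_\mu(k)+\bar d_k(\pi',\nu_k)+w_\nu(k).$$

*Proof.* Glue the $k$-marginal of an optimal joining to $\bar d_k$-optimal couplings of $(\mu_k,\pi)$ and $(\nu_k,\pi')$. This shows that $[\gamma](c)\le S+\delta$.

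We have $\bar d([\pi],[\mu_k])\le\bar d_k(\pi,\mu_k)$, so (1) gives $\bar d([\pi],\mu)+\bar d([\pi'],\nu)\le\delta$. Glue $[\gamma]$ to the two $\bar d$-optimal joinings. This produces $\lambda\in\mathcal J(\mu,\nu)$ with $\bar d([\gamma],\lambda)\le\delta$, and hence $\lambda(c)\le S+2\delta$. ∎

The next lemma quantifies the classical fact that weak Bernoulli implies very weak Bernoulli.

**Lemma 3.** $w(k)\le k^{-1}\sum_{g=1}^k\beta(g)$.

*Proof.* For $f\in\mathrm{Lip}_k$, put $f_1=f$ and $f_{g+1}=\min_{x_g}f_g$. The difference $f_g-f_{g+1}$ depends only on $x_g^k$ and takes values in $[0,1/k]$. The function $f_{k+1}$ is constant. Hence $W_k\le k^{-1}\sum_{g\le k}T_g$. ∎

## 3. Two consequences of one mixing coefficient

In this section $\mu\in\Phi(g,\theta)$ with $0<\theta<1/2$. The first argument is modeled on Ibragimov's moment recursion for sums [Ib].

**Lemma 4.** There are $a,C>0$, depending only on $g$ and $\theta$, such that $W_k\le Ck^{-a}$ almost surely for all $k$. If $\mu$ is $\phi$-mixing, this holds for every $a<1/2$, with $C$ depending on $a$ and $\phi$.

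*Proof.* Choose $p\ge2$ such that $\kappa=2\theta^{1-1/p}<1$. Let $\mathcal P$ consist of the laws of $X_1^\infty$ conditioned on a cylinder event of positive probability in $X_{\le0}$, together with $\mu$ itself. Define
$$V_k=\sup_{f\in k\,\mathrm{Lip}_k}\ \min_{z\in\mathbb R}\ \sup_{P\in\mathcal P}\|f-z\|_{L^p(P)}.$$
Then $V_1\le1$, and $V_k$ is nondecreasing.

Take $f\in k\,\mathrm{Lip}_k$, a minimizing $z$, and $P\in\mathcal P$. Obtain $f'$ from $f$ by freezing the coordinates with index less than $g$, so that $|f-f'|\le g$. On the remaining coordinates, the positive and negative parts of $P-\mu$ have mass at most $\theta$. They are dominated by $P$ and $\mu$ respectively. Applying Hölder's inequality to $f'-z$ against each part gives
$$|Pf-\mu f|\le2\theta^{1-1/p}(V_k+g)+2g\le\kappa V_k+3g.\tag{3}$$

Now take $f\in mk\,\mathrm{Lip}_{mk}$ and use the identity (2) under $P$. Each $h_j$ belongs to $k\,\mathrm{Lip}_k$. The law of $B_j$ given the earlier blocks is the $k$-marginal of a member of $\mathcal P$. So the conditional mean of the $j$th term is bounded by (3), and the centered term has $L^p$ norm at most $2V_k$.

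For martingale differences, Burkholder's inequality [Bu] and Minkowski's inequality give $\|\sum D_j\|_p\le(p-1)(\sum\|D_j\|_p^2)^{1/2}$. The constant $\mu_k^{\otimes m}f$ does not depend on $P$. Therefore
$$V_{mk}\le\Gamma V_k+3gm,\qquad\Gamma=\kappa m+2(p-1)\sqrt m.$$

Fix $m$ so large that $\Gamma<m$. Iteration and monotonicity give $V_k\le Ck^{\log\Gamma/\log m}$. By (3) and martingale convergence, $W_k\le(\kappa V_k+3g)/k$ almost surely. This proves the first claim.

If $\phi(g)\to0$, then for any large $m$ we can take $p=2$, $\theta=1/(4m)$ and a suitable $g$. Then $\Gamma=3\sqrt m$, and $\log\Gamma/\log m\to1/2$ as $m\to\infty$. ∎

**Proof of Theorem 3.** Fix $x\in A^k$ and put
$$\xi_i=1\{X_{i+1}^{i+k}=x\}-P(X_{i+1}^{i+k}=x\mid X_{\le i}).$$
Then $E\xi_i^2\le\mu_k(x)$, and $E\xi_i\xi_j=0$ for $|i-j|\ge k$. So the average of $\xi_0,\dots,\xi_{n-k}$ has second moment at most $2k\mu_k(x)/(n-k+1)$.

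Sum over $x$ using Cauchy–Schwarz, and use the convexity of $\bar d_k$. The empirical block law $\hat\mu_k$ then satisfies
$$E\,\bar d_k(\hat\mu_k,\mu_k)\le w(k)+\sqrt{kq^k/(n-k+1)}.$$
The square root is $O(n^{-1/5})$. The block estimator is $[\gamma]$ for an optimal coupling $\gamma$ of $\hat\mu_k$ and $\hat\nu_k$. Lemmas 2–4, together with $\bar b(k)\le(k_n/k)\bar b(k_n)$, finish the proof. ∎

The second consequence is that adjacent blocks of any length share little information once a small amount of noise is added. The proof is a stopping-time argument of John–Nirenberg type.

**Lemma 5.** Let $0<\varepsilon\le1/2$. Obtain $\tilde\mu$ from $\mu$ by replacing each letter, independently with probability $\varepsilon$, by a uniform letter. There is $C_0=C_0(g,\theta,q)$ such that, for every $k$,
$$\tilde\mu_{2k}\Big\{(x,y)\in A^k\times A^k:\ \log\frac{\tilde\mu_{2k}(x,y)}{\tilde\mu_k(x)\tilde\mu_k(y)}>C_0\log^2(1/\varepsilon)\Big\}\le\varepsilon.$$

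*Proof.* By contraction and convexity of total variation, $\tilde\mu\in\Phi(g,\theta)$. Under $\tilde\mu$, every letter has conditional probability at least $\eta=\varepsilon/q$ given any other coordinates.

Fix $x$. Let $P$ be the conditional law of $y$, and let $Q=\tilde\mu_k$. Put $L_t=P(y_1^t)/Q(y_1^t)$, so that $L_0=1$ and $L_t\le L_{t-1}/\eta$. Set
$$\gamma=\tfrac12-\theta,\qquad H=\gamma^{-1}\eta^{-(g-1)}.$$
Let $\tau_0=0$. Let $\tau_{i+1}$ be the first $t\in(\tau_i,k]$ with $L_t\ge HL_{\tau_i}$, or $\infty$ if there is none.

Condition on a prefix of $y$ that ends at $\tau_i<\infty$. Let $P',Q'$ be the resulting laws of the continuation, and let $G=\{\tau_{i+1}<\infty\}$. This event is a disjoint union of cylinders $D$ with $P'(D)\ge HQ'(D)$. Hence $Q'(G)\le1/H$.

Let $G'$ consist of the continuations that agree with some element of $G$ outside the first $g-1$ places. The lower bound $\eta$ gives
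$$Q'(G')\le\eta^{-(g-1)}Q'(G)\le\gamma.$$
The event $G'$ does not depend on the first $g-1$ places. So $P'(G')$ and $Q'(G')$ are both within $\theta$ of its stationary probability. It follows that $P'(G)\le2\theta+\gamma=1-\gamma$.

Thus $P(\tau_i<\infty)\le(1-\gamma)^i$. On $\{\tau_i=\infty\}$ we have $L_k\le(H/\eta)^i$. Take $i=\lceil\gamma^{-1}\log(1/\varepsilon)\rceil$ and average over $x$. ∎

## 4. A small net for the laws of long blocks

Fix an integer $\ell\ge2$ with $v:=\ell^2\ge\log q$. For $0\le j<\ell$, consider the dyadic subintervals $I$ of $\{1,\dots,2^j\}$, including the singletons and the whole interval. Call a probability measure $\pi$ on $A^{2^j}$ *hierarchical* if
$$\pi(x)=q^{-2^j}\prod_Ir_I(x_I),\qquad e^{-v}\le r_I\le e^v.$$

Write $\operatorname{Ent}_\pi u=\pi[u\log(u/\pi u)]$. Let $E_I$, $\operatorname{Var}_I$ and $\operatorname{Ent}_I$ denote expectation, variance and entropy under $\pi$, conditioned on the coordinates outside $I$.

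We use two published inequalities.

* **Rothaus's lemma** [Ro]: $\operatorname{Ent}_\rho f^2\le\operatorname{Ent}_\rho(f-\rho f)^2+2\operatorname{Var}_\rho f$.
* **Hypercontractivity** [DS, Theorem 3.5]: suppose a reversible Markov semigroup $P_t$ on a finite set has Dirichlet form $\mathcal E$, and $\operatorname{Ent}f^2\le\Lambda\,\mathcal E(f,f)$ for all $f$. Then $\|P_tf\|_p\le\|f\|_2$ whenever $2\le p\le1+e^{4t/\Lambda}$.

Proving logarithmic Sobolev inequalities by repeated bisection is standard for spin systems; see [Ce]. Here we include intervals of every scale in the Dirichlet form. This keeps the constant from growing in the induction, even for strong interactions.

**Lemma 6.** Every hierarchical $\pi$ satisfies $\operatorname{Ent}_\pi f^2\le6v\ell\sum_I\pi[\operatorname{Var}_If]$.

*Proof.* Put $D=4v\ell$. Let $\rho$ be the conditional law on a dyadic interval $I$ given any configuration outside $I$. We prove by induction on $|I|$ that
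$$\operatorname{Ent}_\rho f^2\le(D+2)\sum_{J\subseteq I}\rho[\operatorname{Var}_Jf].\tag{4}$$
The product of the factors $r_J$ with $J\supseteq I$ has ratio of maximum to minimum at most $M=e^{2v\ell}$.

If $|I|=1$, then $\min\rho\ge1/(qM)\ge e^{-D}$. Hence $\operatorname{Ent}_\rho u\le D\,\rho u$ for $u\ge0$, and Rothaus's lemma gives (4).

Otherwise, let $I_1,I_2$ be the halves of $I$. Then $\rho=h\cdot(\sigma_1\otimes\sigma_2)$, where $\sigma_i$ is a probability measure on $A^{I_i}$ and $1\le\max h\le M\min h$. The marginals of $\rho$ satisfy $\rho_i\ge(\min h)\sigma_i$. Therefore
$$\rho\le M^2\rho_1\otimes\rho_2=e^D\rho_1\otimes\rho_2.$$

For $u>0$ with $\rho u=1$, Jensen's inequality gives
$$\operatorname{Ent}_\rho u-\sum_{i=1}^2\rho[\operatorname{Ent}_{I_i}u]
=\rho\Big[u\log\frac{E_{I_1}u\,E_{I_2}u}{u}\Big]
\le\log\rho[E_{I_1}u\,E_{I_2}u]\le D.$$
The last step holds because the two conditional expectations depend on different halves and each has mean one. By homogeneity and continuity, the left side is at most $D\,\rho u$ for every $u\ge0$.

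Apply this to $u=(f-\rho f)^2$. Use the induction hypothesis on $I_1$ and $I_2$, and then Rothaus's lemma. The result is (4), with the term $J=I$ equal to $(D+2)\operatorname{Var}_\rho f$. Finally, $D+2\le6v\ell$. ∎

Let $\mathcal R(\pi)$ be the set of probability measures $r\pi$ with $e^{-v}\le r\le e^v$. The next lemma is an analogue of low-degree Fourier approximation on the cube [LMN].

**Lemma 7.** If $\pi$ is hierarchical on $A^{2^j}$, then $\mathcal R(\pi)$ contains a $\bar d_{2^j}$-net of radius
$$\delta_\ell=96\ell^7/\log n+e^{-v}$$
with at most $\exp(30\ell^2n^{1/4})$ elements.

*Proof.* Let $P_t$ be the semigroup with generator $\sum_I(E_I-\mathrm{Id})$. It resamples each dyadic interval at rate one. It is reversible with respect to $\pi$, and its Dirichlet form is $\sum_I\pi[\operatorname{Var}_If]$. Each site lies in at most $\ell$ dyadic intervals. Running the chain from $r\pi$ therefore gives
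$$\bar d_{2^j}\big(r\pi,(P_tr)\pi\big)\le t\ell.\tag{5}$$

Put $p=3v2^j$. Then $\min\pi\ge e^{-p}$, so $\|f\|_\infty\le e\|f\|_p$. Also $\log p\le2\ell$. By Lemma 6 and hypercontractivity,
$$\|P_Tf\|_\infty\le e\|f\|_2\qquad\text{for }T=3v\ell^2=3\ell^4.$$
Let $\psi_i$ be an orthonormal eigenbasis of the generator, with eigenvalues $-s_i$. The last inequality says that $\sum_ie^{-2Ts_i}\psi_i(x)^2\le e^2$ for every $x$. Integrating against $\pi$, we obtain
$$\#\{i:s_i\le s\}\le e^{2+2Ts}.$$

Take $t=48\ell^6/\log n$ and $s=2v/t$. Let $\Pi$ be the orthogonal projection onto the span of the $\psi_i$ with $s_i\le s$. Since $2Ts=\frac14\log n$, its rank $d$ is at most $e^2n^{1/4}$.

Choose a maximal family in $\mathcal R(\pi)$ whose projected densities $\Pi r$ are $e^{-v}$-separated in $L^2(\pi)$. These projections lie in a ball of radius $e^v$. By comparing volumes, the size of the family is at most
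$$(1+2e^{2v})^d\le e^{4vd}\le\exp(30\ell^2n^{1/4}).$$

For every $r\pi\in\mathcal R(\pi)$, some member $r'\pi$ of the family satisfies
$$\|P_t(r-r')\|_2\le\|\Pi(r-r')\|_2+e^{-ts}\|r-r'\|_2\le2e^{-v}.$$
So $(P_tr)\pi$ and $(P_tr')\pi$ are within $e^{-v}$ in total variation. By (5), $\bar d_{2^j}(r\pi,r'\pi)\le2t\ell+e^{-v}=\delta_\ell$. ∎

We now define nets recursively. Let $\mathcal N_{\ell,0}$ be the net of Lemma 7 for the uniform law on $A$. For $j+1<\ell$, let $\mathcal N_{\ell,j+1}$ be the union, over $\pi\in\mathcal N_{\ell,j}$, of the nets in $\mathcal R(\pi\otimes\pi)$.

In each base measure, the factor attached to the whole interval equals $1$. So every measure constructed is hierarchical, and the recursion is well defined. The final net $\mathcal N_\ell=\mathcal N_{\ell,\ell-1}$ satisfies
$$\log|\mathcal N_\ell|\le30\ell^3n^{1/4}.\tag{6}$$

**Proposition 8.** Let $\mu\in\Phi(g,\theta)$ with $0<\theta<1/2$. There are $\ell\le C\log\log n$ and $\pi\in\mathcal N_\ell$ such that, for $k=2^{\ell-1}$,
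$$W_k\le\frac1{\log n}\ \text{ a.s.},\qquad \bar d_k(\pi,\mu_k)\le\frac{C\ell^8}{\log n}.$$
The constant $C$ depends only on $g,\theta,q$.

*Proof.* Put $\varepsilon=1/\log n$ and take $\tilde\mu$ from Lemma 5. Let $\ell=\lceil C_1\log\log n\rceil$. By Lemma 4, we can choose $C_1$ so large that $W_k\le\varepsilon$ almost surely, and also
$$v\ge\log q,\qquad e^{-v}\le\varepsilon,\qquad v-1\ge C_0\log^2(1/\varepsilon).$$
We show by induction that for each $j<\ell$ there is $\pi_j\in\mathcal N_{\ell,j}$ with
$$\bar d_{2^j}(\pi_j,\tilde\mu_{2^j})\le(j+1)(\delta_\ell+2\varepsilon).\tag{7}$$

For $j=0$, the density of $\tilde\mu_1$ with respect to the uniform law lies in $[\varepsilon,q]$, so Lemma 7 applies.

Suppose that (7) holds for $j$, and put $h=2^j$. Let $K$ be the Markov kernel of an optimal coupling from $\tilde\mu_h$ to $\pi_j$. Apply $K$ independently to the two halves of a sample from $\tilde\mu_{2h}$, and call the resulting law $\zeta$. Both halves of the sample have law $\tilde\mu_h$. Hence
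$$\bar d_{2h}(\zeta,\tilde\mu_{2h})\le\bar d_h(\pi_j,\tilde\mu_h).$$

Restrict $\tilde\mu_{2h}$ to the complement of the exceptional set in Lemma 5, and apply $K\otimes K$. This gives a measure $\zeta'$ of mass $|\zeta'|\ge1-\varepsilon$ with
$$\zeta'\le\zeta,\qquad\zeta'\le e^{v-1}\pi_j\otimes\pi_j.$$
Define
$$\zeta''=(1-\varepsilon)\zeta'+a\,\pi_j\otimes\pi_j,\qquad a=1-(1-\varepsilon)|\zeta'|\in[\varepsilon,2\varepsilon].$$
This is a probability measure. Its density with respect to $\pi_j\otimes\pi_j$ lies in $[\varepsilon,e^{v-1}+1]$, so $\zeta''\in\mathcal R(\pi_j\otimes\pi_j)$.

Both $\zeta$ and $\zeta''$ dominate $(1-\varepsilon)\zeta'$, so they are within $2\varepsilon$ in total variation. A net point $\pi_{j+1}$ within $\delta_\ell$ of $\zeta''$ satisfies (7).

Finally, take $j=\ell-1$ and use $\bar d_k(\tilde\mu_k,\mu_k)\le\varepsilon$. ∎

## 5. The estimator and the proof of Theorem 1

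Let $N$ be the largest power of two not exceeding $n$. The set $\mathcal M$ of *candidates* consists of the uniform law on $A^N$ and all laws $\pi^{\otimes N/k}$, where $k$ is a power of two and one of the following holds:

1. $q^k\le n^{1/4}$, and $\pi$ is a law on $A^k$ whose masses are multiples of $1/n$.
2. $k=2^{\ell-1}\le n^{1/4}$ and $\pi\in\mathcal N_\ell$, where $\ell\ge2$ and $\ell^2\ge\log q$.

By (6), $\log|\mathcal M|\le Cn^{1/4}\log^3n$.

We select a candidate by the minimum distance method of Yatracos [Ya]. For each pair $\rho,\rho'\in\mathcal M$, fix $f\in\mathrm{Lip}_N$ with $\rho f-\rho'f=\bar d_N(\rho,\rho')$. Let $\mathcal F$ be the set of these functions. Choose $\hat\rho_X\in\mathcal M$ to minimize
$$\max_{f\in\mathcal F}|\rho f-f(X_1^N)|.$$
Define $\hat\rho_Y$ in the same way. The estimator is $\hat\lambda_n=[\gamma]$, where $\gamma$ is an optimal coupling of $\hat\rho_X$ and $\hat\rho_Y$ for the average cost.

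By Lemma 2, it suffices to bound
$$e_X=\bar d_N(\hat\rho_X,\mu_N)+w_\mu(N)$$
and its analogue for $Y$. Since $e_X\le2$, we may assume that $n$ is large.

Put $Z=\max_{f\in\mathcal F}|f(X_1^N)-\mu_Nf|$. For every $\rho\in\mathcal M$,
$$\bar d_N(\hat\rho_X,\rho)\le2\max_{f\in\mathcal F}|\rho f-f(X_1^N)|\le2\bar d_N(\rho,\mu_N)+2Z.$$
Fix a candidate $\rho=\pi^{\otimes N/k}$. Lemma 1 gives
$$\bar d_N(\rho,\mu_N)\le\bar d_k(\pi,\mu_k)+w(k),\qquad Z\le w(k)+\overline W+\max_{f\in\mathcal F}|M_f|.$$
Since $N/k\ge n^{3/4}/2$, it also gives
$$P\Big(\max_{f\in\mathcal F}|M_f|>n^{-1/5}\Big)\le2|\mathcal M|^2e^{-n^{7/20}}\le Cn^{-2}.$$
Combine these bounds with $w(N)\le2w(k)$. Outside an event of probability at most $Cn^{-2}$,
$$e_X\le3\bar d_k(\pi,\mu_k)+7w(k)+2\overline W+2n^{-1/5}.\tag{8}$$

**(a)** Use the candidate from Proposition 8. It belongs to $\mathcal M$ for large $n$, because $k\le(\log n)^C$. We have $\overline W\le1/\log n$ almost surely, so (8) gives the bound in expectation. The Borel–Cantelli lemma gives the almost sure bound.

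**(b)** Let $k$ be the largest power of two with $q^k\le n^{1/4}$. Some candidate of the first type has $\bar d_k(\pi,\mu_k)\le q^k/n\le n^{-3/4}$. By Lemma 3,
$$E\overline W=w(k)\le\bar b(k)\le C\bar b(k_n).$$
Take expectations in (8).

**(c)** Fix a power of two $k$ and use candidates of the first type. Since $\sigma^k$ is ergodic, $\overline W\to w(k)$ almost surely. By (8) and Borel–Cantelli, $\limsup_ne_X\le9w(k)$ almost surely. Let $k\to\infty$. ∎

## 6. Proof of Theorem 2

Since $c$ is not additive, we can label two letters of each alphabet by $0$ and $1$ so that
$$\Delta=c(0,1)+c(1,0)-c(0,0)-c(1,1)>0.$$
Let $\upsilon$ be the law of i.i.d. fair bits. In any coupling of two fair bits, the expected cost equals $\frac12(c(0,0)+c(1,1))+\frac\Delta2P(X\ne Y)$. So every binary process $\mu$ with uniform one-letter marginal satisfies
$$S(\mu,\upsilon)-S(\upsilon,\upsilon)=\tfrac\Delta2\,\bar d(\mu,\upsilon).$$

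We construct such processes $\mu^F$, indexed by a random function $F$, with
$$\bar d(\mu^F,\upsilon)\ge\delta\ \text{ for all }F,\qquad\|E_F\mu^F_n-\upsilon_n\|_{TV}\le\tfrac14.\tag{9}$$
Le Cam's argument then gives $R_n\ge3\Delta\delta/16$ for any class containing $\upsilon$ and all the $\mu^F$. To see this, take $\nu=\upsilon$ and put $S_0=S(\upsilon,\upsilon)$. Integrate the inequality
$$|\hat S-S_0|+(S_0+\Delta\delta/2-\hat S)_+\ge\Delta\delta/2$$
against the common part of the two sample laws, which has mass at least $3/4$.

Throughout this section $s=3k_n$, so that $\binom n22^{-s}\le1/4$.

### 6.1 Part (a): a two-dependent process

**Markers.** Put $r=\lceil\log_2(2s)\rceil$. Following Gilbert [Gi], let $\mathcal W$ be the set of binary words of length $s$ of the form $0^r1z1$, where $z$ does not contain $0^r$. Then
$$2^{-s}|\mathcal W|\ge2^{-r-2}(1-s2^{-r})\ge\frac1{32s}.$$
No nonempty proper suffix of a word in $\mathcal W$ is a prefix of a word in $\mathcal W$. Indeed, every word ends in $1$ and contains $0^r$ only at its start.

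Put $L=2s+1$ and call an interval of length $L$ a *window*. The *key* of $x\in\{0,1\}^L$ is $u=(x_2,x_4,\dots,x_{2s})$. For $F:\{0,1\}^s\to\{0,1\}$, define
$$\chi(x)=1\{u\in\mathcal W\}\,(-1)^{F(u)+x_1+x_3+\dots+x_{2s+1}}.$$
For a window $I$, write $\chi_I=\chi(x_I)$. These functions have two properties.

(i) Among any $L-1$ windows with consecutive starting points, at most two have $\chi_I\ne0$. Otherwise two such windows would have starting points of the same parity, and their keys would overlap.

(ii) Averaging $\chi_I$ over one odd-numbered coordinate of $I$ gives zero. Both endpoints of $I$ are odd-numbered, and so is one of any two adjacent sites of $I$.

**The process.** Put $\epsilon=\theta/8$. For a finite interval $J$, let
$$Z_J(x)=\sum_{\mathcal I}\prod_{I\in\mathcal I}\epsilon\chi_I(x).$$
The sum is over all families $\mathcal I$ of disjoint windows in $J$, including the empty family.

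We prove that $Z_J>0$ by the ratio induction used for independence polynomials [She]. If $t-L+1\ge a$, then
$$Z_{[a,t]}=Z_{[a,t-1]}+\epsilon\chi_{[t-L+1,t]}Z_{[a,t-L]}.$$
For shorter intervals, $Z=1$. We claim that $Z_{[a,t]}/Z_{[a,t-1]}$ differs from $1$ by at most $2\epsilon|\chi_{[t-L+1,t]}|$.

Suppose this holds for all earlier ratios. By (i), a product of at most $L-1$ consecutive earlier ratios is at least $(3/4)^2>1/2$. Hence $Z_{[a,t-L]}\le2Z_{[a,t-1]}$, which proves the claim. The same argument works from right to left. We conclude:

(iii) $Z_J>0$, and removing at most $L-1$ sites from one end of $J$ at most doubles $Z_J$.

By (ii), averaging $Z_J$ over an endpoint of $J$ gives $Z$ for the shorter interval. So the $Z_J$ are consistent densities with respect to $\upsilon$. They define a stationary process $\mu^F$ with uniform one-letter marginal.

**Mixing.** Average $Z_{[a,t]}$ over $x_1$ and $x_2$. By (ii), every family with a window meeting $\{1,2\}$ contributes zero. What remains is $Z_{[a,0]}Z_{[3,t]}$. Hence $\phi(3)=0$.

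Next, separate the families that have a window containing both $0$ and $1$. By (i) and (iii),
$$\Big|\frac{Z_{[a,t]}}{Z_{[a,0]}Z_{[1,t]}}-1\Big|
\le\sum_{\{0,1\}\subseteq I\subseteq[a,t]}\epsilon|\chi_I|\,\frac{Z_{[a,\min I-1]}\,Z_{[\max I+1,t]}}{Z_{[a,0]}\,Z_{[1,t]}}\le8\epsilon.$$
So $\phi(1)\le\theta$, and $\mu^F\in\mathcal D(\theta)$.

**Separation.** We have $\upsilon\chi=0$ and $\mu^F\chi=\epsilon\,\upsilon(\chi^2)\ge\epsilon/(32s)$. By (i), each site lies in at most three windows with $\chi_I\ne0$. Thus changing one bit changes $\sum_{I\subseteq[1,t]}\chi_I$ by at most $6$. Compare the expectations of this sum under $\mu^F$ and $\upsilon$, divide by $t$, and let $t\to\infty$. This gives
$$\bar d(\mu^F,\upsilon)\ge\frac{\epsilon}{192s}.$$

**Indistinguishability.** Choose $F$ uniformly at random. If all pairs of disjoint windows in $x_1^n$ have distinct keys, then $E_FZ_{[1,n]}(x)=1$. The remaining words have $\upsilon$-measure at most $\binom n22^{-s}\le1/4$. This proves (9), and hence part (a).

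### 6.2 Part (b): rare blocks from a random code

Since $\mathcal D(b(2))\subseteq\mathcal B(b)$, part (a) gives
$$R_n(\mathcal B(b))\ge\frac1{Ck_n}.\tag{10}$$
This covers $g\le3$. For $4\le g\le k_n$, put $m=\lfloor g/4\rfloor$, and now let $L=2s$. Since $b(4m)\ge b(g)$, it suffices to prove
$$R_n(\mathcal B(b))\ge\frac{m\,b(4m)}{CL\log(eL/m)}.\tag{11}$$

**The code.** Split $x\in\{0,1\}^L$ into its key $u=(x_2,x_4,\dots)$ and the word $y=(x_1,x_3,\dots)$. Let $H(y)\in\{0,1\}^m$ list the parities of the sums of the $y_i$ over the residue classes of $i$ modulo $m$. For $F:\{0,1\}^s\to\{0,1\}^m$, put
$$\mathcal C_F=\{x:H(y)=F(u)\}.$$
This set has $2^{L-m}$ elements.

Any $2m$ consecutive coordinates contain one $y$-coordinate from each residue class. So deleting them from a uniform element of $\mathcal C_F$ leaves independent fair bits. In particular, each single coordinate is a fair bit.

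**The process.** Take a hidden i.i.d. Bernoulli$(1/L)$ sequence. Call an interval of length $L$ a *block* if the hidden sequence reads $10^{L-1}$ there. Blocks are disjoint.

Activate each block independently with probability $\epsilon=b(4m)/3$. Fill the active blocks with independent uniform elements of $\mathcal C_F$, and fill all other sites with independent fair bits. Let $\mu^F$ be the law of the resulting process $X$. A given interval of length $L$ is an active block with probability
$$\alpha=\frac\epsilon L\Big(1-\frac1L\Big)^{L-1}\in\Big[\frac\epsilon{eL},\frac\epsilon L\Big].$$

**Mixing.** Obtain $X^{(z)}$ from $X$ by deactivating the block containing the site $z$, if there is one. Then $X^{(z)}_{\le z}$ and $X^{(z)}_{>z}$ are independent, because they depend on disjoint sets of independent variables.

We have $P(X\ne X^{(0)})\le\epsilon$. The coefficient $\beta(1)$ is the total variation distance between the joint law of past and future and the product of their laws. It follows that $\beta(1)\le3\epsilon=b(4m)$.

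A block containing the site $2m$ has at least $2m$ consecutive sites in $[1,4m-1]$. So $X$ and $X^{(2m)}$ have the same law outside that interval, and $\beta(4m)=0$. Hence $\mu^F\in\mathcal B(b)$.

**Indistinguishability.** Choose $F$ uniformly at random, and condition on the positions of the active blocks. At most $n$ of them meet $[1,n]$, and their keys are independent and uniform. If these keys are distinct, the corresponding values of $F$ are independent and uniform. So are the corresponding words $y$. Therefore
$$\|E_F\mu_n^F-\upsilon_n\|_{TV}\le\binom n22^{-s}\le\tfrac14.$$

**Separation.** Put $r=m/(20\log(eL/m))$. A Hamming ball of radius $r$ in $\{0,1\}^L$ has at most $(eL/r)^r\le e^{m/4}$ points. So a uniform word is within distance $r$ of $\mathcal C_F$ with probability at most $2^{-m}e^{m/4}\le e^{-2m/5}$.

Take any joining $(X,Y)$ of $\mu^F$ and $\upsilon$, and glue in the positions of the active blocks. By stationarity and the disjointness of blocks,
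$$P(X_0\ne Y_0)\ge E\Big[1\{[1,L]\text{ is an active block}\}\sum_{i=1}^L1\{X_i\ne Y_i\}\Big]\ge r(\alpha-e^{-2m/5}).$$
If $e^{-2m/5}\le\alpha/2$, then (9) holds with $\delta=r\alpha/2$, and (11) follows.

Otherwise $b(4m)<6eLe^{-2m/5}$. Then either $m\le5\log(6eL)$ or $b(4m)<e^{-m/5}$. In both cases $m\,b(4m)/\log(eL/m)$ is bounded by an absolute constant, so (11) follows from (10).

### 6.3 Part (c): the threshold

Choose $y\in\{0,1\}$ with $|c(0,y)-c(1,y)|\ge\Delta/2$, and let $\nu$ be the constant process $y$. Consider two choices of $\mu$: the constant process $0$, and the stationary symmetric binary Markov chain with flip probability $1/(2n)$. All three processes belong to $\Phi(g,1/2)$.

The two values of $S$ differ by at least $\Delta/4$. Both choices of $\mu$ produce the sample $0^n$ with probability at least $1/4$. Hence $R_n(\Phi(g,1/2))\ge\Delta/32$. ∎

## 7. Remarks

**Why long blocks are needed.** Interleave $k$ independent stationary symmetric $\pm1$ Markov chains, each with one-step correlation $\theta/\sqrt k$, where $0<\theta<1/2$. The resulting process $\mu$ has the same $k$-block law as i.i.d. fair signs.

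Given the past, the future has density $\prod_{i=1}^k(1+\theta k^{-1/2}x_ix_{i-k})$ with respect to its unconditional law. Therefore $\phi(1)\le\frac12(e^{\theta^2}-1)^{1/2}\le\theta$. On the other hand, $EX_0X_k=\theta/\sqrt k$, so $\mu$ is at $\bar d$-distance at least $\theta/(4\sqrt k)$ from i.i.d. fair signs.

Thus, over $\Phi(g,\theta)$, even exact knowledge of the laws of blocks of length $O(\log n)$ leaves an error of order at least $(\log n)^{-1/2}$.

**What remains open.** I do not know whether some power of $\log\log n$ is necessary in Theorem 1(a). A gap of at most $(\log\log n)^2$ also remains for general $\beta$-mixing profiles, including $b(g)=1/g$. The estimator of Theorem 1 involves a very large finite search, and no claim of computational efficiency is made for it. The block estimator of Theorem 3 solves a linear program of size polynomial in $n$.
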